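# The integrality gap of disjoint paths is linear in the treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in an undirected graph of treewidth $r$, with arbitrary integer edge and vertex capacities, the multicommodity flow relaxation of maximum disjoint paths has integrality gap $O(r)$. No congestion is allowed. The bound is tight and settles a conjecture of Chekuri, Khanna and Shepherd. The best previous bound depending only on $r$ was $O(r^3)$ for edge capacities, and no such bound was known for vertex capacities. Given a tree decomposition, the rounding runs in polynomial time.

## 1. Introduction

We are given an undirected graph $G$ with $n$ vertices, integer capacities, and terminal pairs $(s_i,t_i)$. A *routing* connects some of the pairs, each by one path, within the capacities. The goal is to route as many pairs as possible. The problem is called MaxEDP for edge capacities and MaxNDP for vertex capacities.

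A *fractional solution* assigns weights $f(P)\ge0$ to paths joining terminal pairs. It respects the capacities and gives each pair total weight at most 1. Its value is $|f|=\sum_P f(P)$.

The grid example of Garg, Vazirani and Yannakakis [7] shows that the integrality gap can be $\Omega(r)$ in graphs of treewidth $r$. Chekuri, Khanna and Shepherd [2] asked whether this is the worst case. The question is stated as Conjecture 1 in [4] for both problems, and in [6] for MaxEDP.

**Conjecture.** The integrality gap of MaxEDP and MaxNDP in graphs of treewidth $r$ is $\Theta(r)$.

To my knowledge, the best previous bounds are the following.

| Source | Bound | Setting |
|---|---|---|
| Chekuri, Khanna, Shepherd [2] | gap $O(r\log n)$ | MaxEDP, treewidth $r$ |
| Chekuri, Khanna, Shepherd [2] | approximation $O(r\log r\log n)$ | both problems, treewidth $r$ |
| Chekuri, Naves, Shepherd [3] | gap $O(r\,3^r)$ | MaxEDP, treewidth $r$ |
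| Ene, Mnich, Pilipczuk, Risteski [4] | gap $O(r^3)$ | MaxEDP, treewidth $r$ |
| Ene, Mnich, Pilipczuk, Risteski [4] | gap $O(r^3)$ | MaxNDP, *pathwidth* $r$ |

We prove the conjecture for both problems.

**Theorem 1.** There is an absolute constant $\alpha>0$ with the following property. Let $G$ have integer edge and vertex capacities. Given a tree decomposition of $G$ of width $r\ge1$ and a fractional solution $f$, one can compute in polynomial time a routing of at least $\alpha|f|/r$ pairs.

A decomposition of width $O(r\sqrt{\log r})$ can be found in polynomial time [5]. So we also obtain an $O(r\sqrt{\log r})$-approximation when no decomposition is supplied. Our constant $\alpha$ is very small and has not been optimized.

### The idea

Our approach loosely resembles the win/win argument behind the tree-depth approximation scheme of Lampis and Vasilakis [8]. They descend an elimination forest. At each step, either the instance can be solved directly, or deleting the root is affordable and they recurse. The depth of the forest bounds the accumulated loss. Their paper treats unit vertex capacities and does not consider integrality gaps.

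We use a similar dichotomy for a capacitated fractional solution. We either route directly by a single-sink flow computation, or take minimum cuts below an antichain of the forest. Our forest has unbounded depth, so we control the loss with a potential. It has three terms.

1. Each flow path is rewarded when the bag at its highest vertex shrinks. This is a per-path version of the induction on adhesion size in [4].
2. Each flow path is rewarded when the flow that can leave its subtree becomes large relative to the weight of that subtree. This pays for cuts that remove weight from subtrees without shrinking bags.
3. A median term pays for cuts in the remaining case, where the relative cost of cutting grows rapidly down the forest.

The proof uses only standard facts about tree decompositions and single-commodity flows.

## 2. Setup

Subdivide every capacitated edge and move its capacity to the new vertex. Replace each occurrence of a terminal by a new pendant vertex of capacity 1. Delete vertices of capacity 0, and replace infinite capacities by the number of pairs. Now there are only vertex capacities $\operatorname{cap}(v)\ge1$, all terminals are distinct, and every bag has size at most $k:=r+2$.

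Let $\mathcal P$ be the support of $f$. Define auxiliary edge capacities
$$c(e)=\sum_{P\ni e}f(P).$$
These stay fixed throughout. They satisfy
$$\sum_{e\ni v}c(e)\le2\operatorname{cap}(v).\tag{1}$$
For any function such as $c$, its value on a set means the sum over that set.

**The forest.** Make the decomposition a nice tree decomposition with an empty root bag. Distinct vertices then have distinct topmost nodes. Write $y\preceq u$ if the topmost node of $y$ is a descendant of, or equal to, that of $u$. This orders $V(G)$ as a rooted forest in which adjacent vertices are comparable. In particular, every path has a *top*, a vertex that is an ancestor of all its other vertices.

Let $\beta_0(u)$ be the topmost bag containing $u$. It consists of $u$ and some ancestors of $u$. It contains every outside neighbor of $\{y:y\preceq u\}$.

**Constants.** Fix
$$H=400,\quad K=100H^2,\quad C=18KH^2,\quad \gamma=16C,$$
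$$\eta=\frac1{128C},\quad \theta=\frac{\eta^2}{640\gamma H^2},\quad a=\frac\theta k.$$
Only $a$ depends on the instance.

**States.** A *state* is a pair $I=(U,\mathcal Q)$, where $U\subseteq V(G)$ and $\mathcal Q\subseteq\mathcal P$ consists of paths in $G[U]$. A *substate* is a state obtained by shrinking $U$ and $\mathcal Q$. For $u\in U$, let $w(u)$ be the total $f$-weight of the paths in $\mathcal Q$ with top $u$. Put
$$V_u=\{y\in U:y\preceq u\},\qquad x(u)=w(V_u),\qquad \beta(u)=\beta_0(u)\cap U.$$
Let $W=w(U)$ be the *weight* of the state, and let $U^+=\{u:w(u)>0\}$.

A *flow in $I$* is a nonnegative weighting of oriented paths in $G[U]$. It may put at most $c(e)$ on each edge $e$, and it may start at most $w(y)$ at each vertex $y$. One-vertex paths are allowed. Define two quantities:

- $\Lambda(u)$ is the maximum value of a flow from $V_u$ to the set $\beta(u)$.
- $\mu(u)$ is the maximum, over $b\in\beta(u)$, of the value of a flow from $V_u$ to $b$ inside $G[V_u\cup\{b\}]$.

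In a flow for $\Lambda(u)$, we always stop each path at its first vertex in $\beta(u)$. All earlier vertices then lie in $V_u\setminus\{u\}$. Consequently
$$w(u)\le\mu(u)\le\Lambda(u)\le k\mu(u).\tag{2}$$
None of $w,x,|\beta|,\mu,\Lambda$ increases on passing to a substate.

**Observation 2.** Suppose every path of a flow starts in $V_y$, leaves $V_y$, and has its first vertex outside $V_y$ in a set $T$. Then the flow has value at most $\mu(y)\,|\beta(y)\cap T|$.

To see this, truncate each path at that vertex and group the paths by endpoint.

**Minimum cuts.** Let $\delta(S)$ be the set of edges of $G[U]$ leaving $S$. By max-flow/min-cut, there is a set $S_u\subseteq V_u\setminus\{u\}$ with
$$\Lambda(u)=c(\delta(S_u))+w(V_u\setminus S_u).\tag{3}$$
Fix such a set. In a maximum flow, every path starting in $S_u$ crosses $\delta(S_u)$ exactly once, and these paths saturate $\delta(S_u)$. The other paths avoid $S_u$ and use all the supply in $V_u\setminus S_u$. So a maximum flow splits into two parts:

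- The *inner flow* lies in $G[S_u]$. For each $e\in\delta(S_u)$, it brings $c(e)$ units from the supplies in $S_u$ to the inner end of $e$.
- The *outer flow* avoids $S_u$. It carries $c(e)$ units from the outer end of each $e\in\delta(S_u)$, and $w(y)$ units from each $y\in V_u\setminus S_u$, to $\beta(u)$.

We measure how much this cut shrinks bags by
$$R(u)=\sum_{y\in V_u}w(y)\,|\beta(y)\setminus S_u|.$$

## 3. States that can be routed directly

Call $u\in U^+$ *dense* if $\mu(u)\ge a\,x(u)$. Call a state *routable* if the union of the sets $V_u$ over dense $u$ has weight at least $W/H$. A state of weight zero is routable.

The next lemma is a vertex-capacitated form of the single-vertex routing argument of Chekuri, Khanna and Shepherd [1]. It uses their technique of clustering terminals.

**Lemma 3.** In a routable state, one can route at least $aW/(468H)$ pairs inside $G[U]$ in polynomial time.

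*Proof.* The maximal dense vertices $u$ have disjoint sets $V_u$ and satisfy $\sum_u\mu(u)\ge aW/H$. For each of them, choose $b\in\beta(u)$ attaining $\mu=\mu(u)$. We will route at least $\mu/468$ pairs in $G[V_u\cup\{b\}]$.

If $\mu\le468$, take one path of $\mathcal Q$ with top $u$. It lies in $V_u$.

Now suppose $\mu>468$. By (1) and $w(b)\le\operatorname{cap}(b)$, we have $\mu\le3\operatorname{cap}(b)$. In particular, $b$ is not a terminal.

*Two linkages.* Choose weights $f'\le f$ on the paths of $\mathcal Q$ in $V_u$ so that the weight with top $y$ equals the amount that $y$ sends to $b$. Send $f'(P)$ from the $s$-end of each $P$ along $P$ to its top, and then along the flow to $b$. By (1), each vertex $y\ne b$ carries at most $3\operatorname{cap}(y)$. The same holds for the $t$-ends.

Take two copies of $G[V_u\cup\{b\}]$ with their vertex capacities. Add an arc from each $s_i$ in the first copy to $t_i$ in the second. The two copies of $b$ are joined by a flow of value $\mu/3$. By flow integrality, there are $p\ge\mu/3$ distinct pairs and two path families, one joining their $s$-ends to $b$ and one joining their $t$-ends to $b$. Each family separately respects the capacities.

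Split each $y\ne b$ into at most $\operatorname{cap}(y)$ twins, so that each family becomes vertex-disjoint except at $b$. Let $F$ be the union of the two families with $b$ removed. It has maximum degree at most 4. From now on, "terminal" means one of the $2p$ selected terminals.

*Clusters.* A component of $F$ with fewer than four terminals forms one cluster. Partition every other component into connected clusters with between 4 and 13 terminals, as follows. Root a spanning tree at a leaf. Repeatedly detach a lowest subtree with at least four terminals; it has at most ten. Merge the remainder into the last detached subtree.

Greedily choose $p_1\ge p/26$ pairs so that no cluster contains terminals of two chosen pairs. If at least half of them have both ends in one cluster, route those pairs inside their clusters.

Otherwise, keep the $p_2\ge p_1/2$ chosen pairs whose ends lie in different clusters. Each of their terminals sends one unit to $b$:

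- In a component with fewer than four terminals, it uses its own path to $b$.
- In any other component, it sends $1/4$ inside its cluster to each of four terminals, and continues along their paths to $b$.

Each vertex of $F$ carries at most $1+2/4=3/2$. By integrality, at least $4p_2/3$ of these $2p_2$ terminals have paths to $b$ that are disjoint except at $b$. Hence at least $p_2/3$ pairs have both ends linked to $b$.

In both cases we route at least $p/156\ge\mu/468$ pairs. Merge the twins, shorten walks to paths, and keep exactly $\lceil\mu/468\rceil\le\mu/3$ of the paths.

*Combining the routings.* If $b=u$, its capacity is respected because $\mu/3\le\operatorname{cap}(b)$. If $b\ne u$, then $b$ lies in none of the chosen subtrees, but it may serve several of them. Their flows enter $b$ through disjoint edge sets. By (1), their values $\mu$ sum to at most $2\operatorname{cap}(b)$. So all the routings are feasible together. ∎

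## 4. Cutting a state

Let $Z\subseteq U$ be an antichain. *Cutting at $Z$* replaces $I$ by the following vertex-disjoint substates:

- For each $z\in Z$, a state $I_z$ on $S_z$. It keeps the paths contained in $S_z$.
- A state $I'$ on $U'=U\setminus\bigcup_zS_z$. It keeps the paths contained in $U'$ whose top lies in no $V_z$.

All other paths are deleted. A prime on a quantity attached to a vertex denotes its value in the new state containing that vertex.

Let $Y$ be the set of strict ancestors in $U$ of vertices of $Z$. Put
$$\kappa=\sum_{z\in Z}\Lambda(z).$$
A deleted path either uses an edge of some $\delta(S_z)$ or has its top in some $V_z\setminus S_z$. Its top lies in $Y\cup\bigcup_zV_z$. By (3),
$$w(U)-w'(U)\le\kappa,\qquad w(V_z)-w'(V_z)\le\Lambda(z).\tag{4}$$
If $Z$ meets $U^+$, at least one path is deleted, because $z\notin S_z$.

Define the *damage* by $\omega(z)=\Lambda(z)$ on $Z$, by $\omega(y)=w(y)-w'(y)$ on $Y$, and by $\omega=0$ elsewhere. Then $\omega(U)\le2\kappa$.

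For the rest of this section, fix any function $X\ge\mu/a$ on $U^+$. Define the *length* $\ell(u)=w(u)/X(u)$, with $\ell=0$ outside $U^+$. Sums involving $X$ always range over $U^+$. By (2),
$$\ell(u)\le a,\qquad \ell(u)\mu(u)\le a\,w(u),\qquad \Lambda(u)\le\theta X(u).\tag{5}$$
Put
$$d(u)=\sum_{y\succ u}\ell(y),\qquad d(s,u)=\sum_{s\prec y\prec u}\ell(y),\qquad \omega_{\rm near}(u)=\sum_{s\preceq u,\ d(s,u)\le\eta}\omega(s).$$

Cutting does not change $w$ or $\Lambda$ at a vertex incomparable with all of $Z$. The next two lemmas bound the decrease of $\Lambda$ below and above $Z$.

**Lemma 4.** If $y\in S_z$ for some $z\in Z$, then
$$\Lambda(y)-\Lambda'(y)\le2\mu(y)\,|\beta(y)\setminus S_z|.$$

*Proof.* Let $N=\mu(y)|\beta(y)\setminus S_z|$. Consider a flow whose paths start in $V_y$, end outside $S_z$, and have all other vertices in $V_y\cap S_z$. We claim its value is at most $N$.

Extend its paths using the outer flow of $z$. The result is feasible because the two parts use disjoint edges. Every extended path reaches $\beta(z)$, which is disjoint from $V_y$ since $y\prec z$. Its first vertex outside $V_y$ is also outside $S_z$. The claim follows from Observation 2.

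Apply the claim to the deleted paths with top in $V_y$, following each from its top until it is first outside $S_z$. This gives $w(V_y)-w'(V_y)\le N$.

Now take a maximum flow for $\Lambda(y)$. By the claim, its paths that are not contained in $S_z$ have weight at most $N$. Remove them, and remove at most $N$ more weight to respect the supplies $w'$. What remains is a flow in $I_z$. ∎

**Lemma 5.** For $u\in Y$,
$$\Lambda(u)-\Lambda'(u)\le\omega(V_u),\tag{6}$$
$$\Lambda(u)-\Lambda'(u)\le\omega_{\rm near}(u)+\frac a\eta R'(u)+\frac\theta\eta\,\omega(V_u).\tag{7}$$

*Proof.* Let $S=\bigcup_zS_z$, which is disjoint from $\beta(u)$. Take a maximum flow for $\Lambda(u)$ in $I$. Classify its paths as follows, splitting path weights where necessary.

- If a path meets $S$, give it the label $z$ such that its last vertex in $S$ lies in $S_z$. Its *tail* is the part after that vertex.
- Among the paths that avoid $S$ and start at $y$, declare as much weight as possible, up to $w'(y)$, to be *intact*. Label the rest by $z$ if $y\in V_z$, and by $y$ if $y\in Y$. The tail of such a path is the whole path.

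Every label lies in $V_u$, and every tail lies in $U'$. The weight with label $s$ is at most $\omega(s)$; for $s\in Z$ this follows from (3). The intact paths form a flow in $I'$, which proves (6).

For (7), consider the minimum cut $S'_u$ of $I'$. An intact path either starts outside $S'_u$ or crosses its boundary in $G[U']$. A tail that meets $S'_u$ also crosses that boundary. By (3) in $I'$, the intact paths and the paths with such tails have total weight at most $\Lambda'(u)$.

Paths with a label $s$ satisfying $d(s,u)\le\eta$ have weight at most $\omega_{\rm near}(u)$. Let $B$ be the weight of all remaining paths. Their tails avoid $S'_u$, and their labels satisfy $d(s,u)>\eta$. It suffices to bound $B$.

For each remaining path that meets $S$, replace the part up to its last vertex in $S$ by the inner flow of its label. This gives a feasible flow in $I$ of value $B$, in which a path with label $s$ starts in $V_s$.

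Let $y\in Y$ with $y\prec u$. A path with label $s\prec y$ starts in $V_y$ and leaves it. Its first vertex outside $V_y$ is on its tail, hence in $U'\setminus S'_u$. By Observation 2, such paths have weight at most $\mu(y)|\beta'(y)\setminus S'_u|$. Multiply by $\ell(y)$, sum over $y$, and use (5):
$$\eta B\le a\sum_{y\in Y,\ y\prec u}w(y)\,|\beta'(y)\setminus S'_u|\le aR'(u)+ak\,\omega(V_u).$$
The last step uses $w=w'+\omega$ on $Y$. Since $ak=\theta$, this proves (7). ∎

Next we total the effect of a cut. Define
$$\Psi_0(I)=\sum_{u\in U}w(u)\Bigl(1-\frac{|\beta(u)|}{2k}\Bigr).$$
Using the same $X$ before and after the cut, put
$$q=\frac{w\Lambda}{X},\qquad q'=\frac{w'\Lambda'}{X}\le q,\qquad L=\sum_u\bigl(q(u)-q'(u)\bigr).$$
The *balance* of the cut is
$$\Delta=\Psi_0(I')+\sum_{z\in Z}\Psi_0(I_z)-\Psi_0(I)-2\gamma L.$$

**Lemma 6.** We have
$$\Delta\ge\frac{R(Z)}{4k}-2\kappa-2\gamma\sum_{u\in Y}\ell(u)\bigl(\Lambda(u)-\Lambda'(u)\bigr).\tag{8}$$
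If $d(z)\le H$ for all $z\in Z$, then also
$$\Delta\ge\frac{R(Z)}{4k}-5\gamma H\kappa.\tag{9}$$

*Proof.* Deleted weight costs at most $\kappa$ in $\Psi_0$. Each $y\in S_z$ loses $|\beta(y)\setminus S_z|$ bag vertices. By (4),
$$\sum_z\sum_{y\in S_z}w'(y)\,|\beta(y)\setminus S_z|\ge R(Z)-k\kappa.$$
So the total of $\Psi_0$ changes by at least $R(Z)/(2k)-3\kappa/2$.

Write $w\Lambda-w'\Lambda'=(w-w')\Lambda+w'(\Lambda-\Lambda')$. Then (4), (5) and Lemma 4 give
$$L\le\theta\kappa+2aR(Z)+\sum_{u\in Y}\ell(u)\bigl(\Lambda(u)-\Lambda'(u)\bigr).$$
Since $\gamma\theta\le1/16$, inequality (8) follows.

If $d\le H$ on $Z$, every chain in $Y$ has total length at most $H$. Therefore
$$\sum_{u\in Y}\ell(u)\,\omega(V_u)\le H\omega(U)\le2H\kappa.\tag{10}$$
Together with (6) and (8), this gives (9). ∎

## 5. Splitting without losing potential

From now on, each state has its own function
$$X(u)=x(u)+\mu(u)/a\qquad(u\in U^+).$$
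This determines $\ell$, $d$ and $q$. It does not increase on passing to a substate. Put
$$\rho(u)=\frac{\Lambda(u)}{X(u)},\qquad J(u)=\sum_{y\succ u}\ell(y)\rho(y),\qquad J(z,v)=\sum_{z\prec y\prec v}\ell(y)\rho(y).$$
Note that $\ell\rho=q/X$. Exchanging sums and using $x\le X$ gives
$$\sum_uw(u)d(u)\le W,\qquad \sum_uw(u)J(u)\le\sum_uq(u)\le\theta W.\tag{11}$$

Let $m$ be the largest number for which $\{u:J(u)\ge m\}$ has weight at least $W/2$. Set $m=0$ if $W=0$. Define
$$\Psi(I)=\Psi_0(I)+\gamma\sum_uq(u),\qquad \Phi(I)=\Psi(I)+\frac{\gamma}{4H}\,mW.$$
By (11), $mW\le2\theta W$. Hence
$$W/2\le\Phi(I)\le2W.\tag{12}$$

**Proposition 7.** A state $I$ that is not routable can be replaced, in polynomial time, by vertex-disjoint substates that have fewer paths in total and whose potentials $\Phi$ sum to at least $\Phi(I)$.

The proof occupies the rest of this section. Let
$$D=\{u\in U^+:J(u)\ge m\}.$$
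This set has weight at least $W/2$ and is closed under taking descendants in $U^+$. Call $z\in D$ *cheap* if
$$d(z)\le H\quad\text{and}\quad\Lambda(z)\le C\,J(z)\,x(z).$$

### Case 1: the subtrees of cheap vertices cover weight at least $W/H$

We cut at cheap vertices. This decreases $X$ at their ancestors, and the resulting increase in $q$ pays for the cut. If $\Lambda$ also falls substantially at those ancestors, Lemma 5 supplies a profitable second cut.

**Choosing the first cut.** Start with $Z$ equal to the set of maximal cheap vertices. For $u\in U^+$, define
$$g(u)=\frac1{X(u)}\sum_{z\in Z,\ z\prec u}x(z)\in[0,1].$$
Call $u$ *low* if $g(u)<\eta/(2H)$, and *high* otherwise. While some $z\in Z$ has low strict ancestors of total length greater than $\eta$, remove $z$ from $Z$ and update $g$.

When $z$ is removed, charge $\ell(u)x(z)$ to each of its low strict ancestors $u$. These charges total more than $\eta x(z)$. Once $u$ is low, the weight later removed below it is less than $\eta X(u)/(2H)$. So $u$ is charged at most $\eta w(u)/(2H)$ overall. The removed vertices therefore have total $x$-value at most $W/(2H)$.

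The final $Z$ thus satisfies $\sum_{z\in Z}x(z)\ge W/(2H)>0$. From now on, $g$, "low" and "high" refer to this $Z$. Put
$$\Gamma=\sum_{z\in Z}x(z)J(z)=\sum_ug(u)q(u).$$
Then
$$\Gamma\ge\frac{mW}{2H},\qquad \kappa\le C\Gamma,\qquad \sum_{u\text{ high}}q(u)\le\frac{2H}{\eta}\Gamma.\tag{13}$$

Cut at $Z$, and let $\Delta_1$ be the balance. In (8), use (6) for the low vertices of $Y$ and (7) for the high ones. The terms involving damage are bounded as follows.

- For each $s\in Y\cup Z$, the low vertices $u\in Y$ with $u\succeq s$ have total length at most $\eta$. So low vertices contribute at most $\eta\,\omega(U)\le2\eta\kappa$.
- For each $s$, the vertices $u\succeq s$ with $d(s,u)\le\eta$ have total length at most $\eta+2a\le2\eta$. So the terms $\omega_{\rm near}$ contribute at most $4\eta\kappa$.
- By (10), the last term of (7) contributes at most $2H\theta\kappa/\eta\le2\eta\kappa$.

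Using $\kappa\le C\Gamma$, $\gamma=16C$ and $\eta=1/(128C)$, we obtain
$$\begin{aligned}\Delta_1&\ge-2\kappa-16\gamma\eta\kappa-\frac{2\gamma a}{\eta}\sum_{u\text{ high}}\ell(u)R'(u)\\&\ge-\frac{\gamma\Gamma}{4}-\frac{2\gamma a}{\eta}\sum_{u\text{ high}}\ell(u)R'(u).\end{aligned}\tag{14}$$

**Choosing the second cut.** For $u\in Y$, let
$$h(u)=\max\Bigl\{0,\ \frac{R'(u)}{4k}-5\gamma H\Lambda'(u)\Bigr\}.$$
For $\tau\in[0,H)$, the set
$$A_\tau=\{u\in Y:\ h(u)>0,\ d(u)\le\tau<d(u)+\ell(u)\}$$
is an antichain. Every $u\in Y$ satisfies $d(u)+\ell(u)\le H$. By averaging over $\tau$, some $A=A_\tau$ has
$$h(A)\ge\frac1H\sum_{u\in Y}\ell(u)h(u).$$
It can be found by trying the values $\tau=d(u)$.

Cut $I'$ at $A$, which may be empty. Compute the balance $\Delta_2$ using the function $X$ of the original state $I$. Lemma 6 applies, because $X\ge\mu'/a$ and the lengths $w'/X$ are at most $\ell$. By (9), $\Delta_2\ge h(A)$.

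The definition of $h$ gives $aR'(u)\le4\theta\bigl(h(u)+5\gamma H\Lambda(u)\bigr)$. By (13) and the choice of $\theta$,
$$\frac{2\gamma a}{\eta}\sum_{u\text{ high}}\ell(u)R'(u)\le\frac{8\gamma\theta}{\eta}\sum_{u\in Y}\ell(u)h(u)+\frac{80\gamma^2H^2\theta}{\eta^2}\Gamma\le\Delta_2+\frac{\gamma\Gamma}{8}.$$
Combined with (14), this gives
$$\Delta_1+\Delta_2\ge-\gamma\Gamma/2.\tag{15}$$

**The gain.** Use double primes for values after both cuts, and put $q''=w''\Lambda''/X\le q$. Suppose $w''(u)>0$. The first cut removed all the weight of $V_z$ from the subtree of $u$, for every $z\in Z$ with $z\prec u$. So the final state containing $u$ has $X''(u)\le(1-g(u))X(u)$. Its own $q$-value at $u$ is therefore at least
$$(1+g)q''\ \ge\ q+gq-2(q-q'').$$
The same bound holds when $w''(u)=0$.

The sum of $q-q''$ over all vertices is the sum of the quantities $L$ of the two cuts. So the final states have total $\Psi$ at least
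$$\Psi(I)+\gamma\Gamma+\Delta_1+\Delta_2\ \ge\ \Psi(I)+\frac{\gamma\Gamma}{2}\ \ge\ \Phi(I),$$
by (15) and (13). Since $\Phi\ge\Psi$ in every state and $Z$ is a nonempty subset of $U^+$, this completes Case 1.

### Case 2: the subtrees of cheap vertices cover weight less than $W/H$

We find subtrees whose medians, after cutting, are large enough to pay for the cut.

Let $E$ be the union of the sets $V_y$ over all $y\in U^+$ that are dense, are cheap, or have $d(y)>H$. Each of the three types covers weight at most $W/H$. This follows, respectively, from non-routability, the case assumption, and (11). So $w(E)\le3W/H$.

Every $u\in D\setminus E$ satisfies
$$d(u)\le H,\qquad X(u)\le2x(u),\qquad \Lambda(u)>CJ(u)x(u),\qquad \rho(u)>\tfrac C2J(u).\tag{16}$$
For $z\prec v$, both in $D\setminus E$, call $z$ *poor for $v$* if $J(z,v)<K\rho(v)$.

**Claim.** For each $z\in D\setminus E$, the vertices $v$ for which $z$ is poor have total length at most $1/H$.

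*Proof.* Put $\sigma=1/(3H)$, and consider the strict ancestors $v$ of $z$ in $D$. None of them lies in $E$. Those with $d(z,v)<\sigma$ have total length at most $\sigma+a\le2\sigma$. Call the others *far*.

If a far ancestor exists, let $v_0$ be the lowest one, and put
$$J_0=\sum_{y\succeq v_0}\ell(y)\rho(y)>0.$$
Every $y\in U^+$ strictly between $z$ and $v_0$ lies in $D\setminus E$ and has $J(y)\ge J_0$. By (16), every far $v$ therefore satisfies
$$J(z,v)\ge J(z,v_0)\ge C\sigma J_0/2.$$
If $z$ is poor for such a $v$, then $\rho(v)>C\sigma J_0/(2K)$. The sum of $\ell\rho$ over all far vertices is at most $J_0$. So the far vertices for which $z$ is poor have total length at most $2K/(C\sigma)=\sigma$. The overall total is at most $3\sigma=1/H$. ∎

**Choosing the cut.** Call $v\in D$ an *anchor* if both of the following hold:

1. $w(E\cap V_v)\le x(v)/16$. In particular, $v\notin E$.
2. The vertices poor for $v$ have weight at most $x(v)/16$.

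By considering the maximal vertices violating condition 1, all such vertices together have weight at most $16w(E)\le48W/H$.

By the claim,
$$\sum_{v\in D\setminus E}\ell(v)\,w(\{z:z\text{ is poor for }v\})\le W/H.$$
By (16), a vertex $v\in D\setminus E$ violating condition 2 contributes at least $w(v)/32$ to this sum. Such vertices therefore have weight at most $32W/H$.

Hence the anchors have weight at least $W/2-80W/H\ge W/4$. Let $Z$ be the set of maximal anchors, and cut at $Z$. Since $\sum_{v\in Z}x(v)\ge W/4$, inequality (16) gives
$$\kappa\ge CmW/4\ge mW.\tag{17}$$

**The new medians.** Fix $v\in Z$. Let $W_v$, $J_v$ and $m_v$ denote the weight, the function $J$, and the median of the state $I_v$. Put
$$L_v=\sum_{y\prec v}\bigl(q(y)-q'(y)\bigr).$$

By (4), (5) and (16), the weight deleted from $V_v$ is at most $\Lambda(v)\le2\theta x(v)\le x(v)/8$. This includes all the weight at $v$ itself. So $7x(v)/8\le W_v\le x(v)$.

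Since $v$ is an anchor, the vertices $z\in S_v$ with $J(z,v)\ge K\rho(v)$ have $w'$-weight at least $3x(v)/4$. The vertices with $J_v(z)>m_v$ have $w'$-weight less than $W_v/2\le x(v)/2$. So vertices of $w'$-weight at least $x(v)/4$ satisfy both
$$J(z,v)\ge K\rho(v)\qquad\text{and}\qquad J_v(z)\le m_v.\tag{18}$$

Because $X$ does not increase in a substate, every $z\in S_v$ satisfies
$$J(z,v)-J_v(z)\le e(z):=\sum_{z\prec y\prec v}\frac{q(y)-q'(y)}{X(y)}.$$
Here $e\ge0$, and exchanging sums gives $\sum_{z\in S_v}w'(z)e(z)\le L_v$. With (18), this yields
$$L_v\ge\bigl(K\rho(v)-m_v\bigr)\,x(v)/4.$$
Using $X(v)\le2x(v)$, we conclude that
$$m_vW_v\ge\frac{m_vx(v)}2\ge\frac{K\rho(v)x(v)}2-2L_v\ge\frac{K\Lambda(v)}4-2L_v.\tag{19}$$

**The gain.** In each new state, the state's own $q$-values are at least $q'$. So the new states have total $\Psi$ at least $\Psi(I)+\Delta+\gamma L$. Also $\sum_{v\in Z}L_v\le L$. By (9) and (19), their total $\Phi$ is at least
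$$\Psi(I)-5\gamma H\kappa+\gamma L+\frac\gamma{4H}\Bigl(\frac{K\kappa}4-2L\Bigr)\ \ge\ \Psi(I)+\gamma H\kappa\ \ge\ \Phi(I).$$
The first inequality uses $K=100H^2$, and the second uses (17). Again $Z$ is a nonempty subset of $U^+$, so a path is deleted.

In both cases, the construction needs only polynomially many maximum-flow computations and arithmetic operations. This proves Proposition 7. ∎

## 6. Proof of Theorem 1

Start with the state $(V(G),\mathcal P)$. By (12), its potential is at least $|f|/2$. Apply Proposition 7 as long as some state is not routable.

Each application deletes a path, so there are at most $|\mathcal P|$ applications. All quantities of a state are computed afresh from $f$, so their bit lengths are polynomial. The process therefore takes polynomial time.

The final states are vertex-disjoint and routable, and their total potential is at least $|f|/2$. By (12), their total weight is at least $|f|/4$. Applying Lemma 3 to each of them gives a feasible routing of at least
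$$\frac{a}{468H}\cdot\frac{|f|}{4}=\frac{\theta}{1872\,H}\cdot\frac{|f|}{r+2}$$
pairs. Since $\theta$ and $H$ are absolute constants, Theorem 1 follows. ∎

Together with the lower bound of [7], this shows that the integrality gap in graphs of treewidth $r$ is $\Theta(r)$ for both MaxEDP and MaxNDP.
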